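\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\St}{\mathcal{S}t}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}^1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Ahlfors--David bounds for Steiner trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\St\subset\R^d$, $d\ge3$, be a Steiner tree of finite length with no terminals in the open unit ball. Cherkashin, Prozorov and Teplitskaya proved that its length in the concentric ball of radius $\rho<1$ is at most $(144d/(1-\rho))^{d-2}$, and asked for the true dependence on $d$ and $\rho$.

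We determine this dependence for all $d\ge3$ and all $\rho\in(0,1)$, up to an absolute constant in the base of the exponential. With $\Theta=(1-\rho^{2/(d-2)})^{-1/2}$, the supremum of the length lies between
\[
c^d\rho\,\Theta^{d-2}\qquad\text{and}\qquad 10^{d-1}\rho\,\Theta^{d-2}\le 10\left(\frac{50d}{1-\rho}\right)^{\frac{d-2}{2}},
\]
and the largest number of branching points lies between $c^d\Theta^{d-1}$ and $(30\Theta)^{d-1}$. In particular, for a fixed $\rho$ both quantities grow as $d^{d/2}e^{O(d)}$. The lower bound rests on a volume inequality for binary trees that branch in mutually orthogonal directions.
\end{abstract}

\textbf{MSC 2020:} 49Q20, 05C05, 52A40.

\section{Introduction}

Let $\A\subset\R^d$ be a compact set, whose points are called \emph{terminals}. A \emph{Steiner set} for $\A$ is a closed set $\St$ that minimizes the length $\H$ among all sets whose union with $\A$ is connected. A connected Steiner set is a \emph{Steiner tree}. This paper is about the following question.

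\begin{problem}\label{pr:main}
Suppose that $\H(\St)<\infty$ and that the ball $B_s(x)$ contains no terminals. How much length, and how many branching points, can $\St$ have in $B_{\rho s}(x)$, where $0<\rho<1$?
\end{problem}

For a finite $\A$ the structure of a solution is classical~\cite{GP}. It is a finite tree with straight edges, contained in $\conv\A$, and adjacent edges form angles of at least $2\pi/3$. Every vertex outside $\A$, called a \emph{Steiner point}, has degree three. At a vertex of degree three (a \emph{branching point}) the unit vectors along the edges add up to zero.

\subsection{Notation}

We write $B_r(x)$ for an open ball, $B_r$ for the one centered at the origin, and $\mathbb S^{d-1}=\partial B_1$. The symbol $\#$ denotes cardinality, and logarithms are natural. Throughout, $d\ge3$ and
\[
\Theta=\Theta_d(\rho):=\left(1-\rho^{\frac{2}{d-2}}\right)^{-1/2}.
\]
Up to absolute constant factors, $\Theta^2$ equals $1+d/\log(1/\rho)$. Since $1-\rho^{2/(d-2)}\ge1-\rho^{2/d}\ge\frac2d(1-\rho)$, we have
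\begin{equation}\label{eq:Theta}
\Theta^2\le\frac{d}{2(1-\rho)}\le\frac{d}{1-\rho^2}.
\end{equation}

\subsection{Earlier results}

Paolini and Stepanov~\cite{PS} proved that a Steiner set exists for every compact $\A$. If its length is finite, it has no loops and is a finite graph outside the $\varepsilon$-neighborhood of $\A$ for almost every $\varepsilon>0$. We use this in the following form (see~\cite[Section~1]{CPT}): the part of $\St$ in a closed ball disjoint from $\A$ is a finite forest of segments, and all its vertices in the open ball are Steiner points.

Questions of the type of Problem~\ref{pr:main} were suggested by G.~David and are recorded in~\cite[Subsection~2.3]{T}. The best answer known to us is the following.

\begin{theorem}[Cherkashin--Prozorov--Teplitskaya, 2026~\cite{CPT}]\label{th:CPT}
For a Steiner tree as in Problem~\ref{pr:main}, the set $\St\cap B_{\rho s}(x)$ has length at most $s\left(\frac{144d}{1-\rho}\right)^{d-2}$ and is a union of at most $\left(\frac{144d}{1-\rho}\right)^{d-1}$ segments.
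\end{theorem}

The announcement in~\cite{T} has the same form with $32$ in place of $144$. In the other direction, it is shown in~\cite{CPT} that the vertices of a cube give length of order at least $2^d/\sqrt d$ when $1-\rho$ is a small multiple of $1/d$. Closing the gap is the first open question of that paper.

\subsection{Contribution}

We first halve the exponents in Theorem~\ref{th:CPT}.

\begin{theorem}\label{th:upper}
Let $\St$ be a Steiner set of finite length for $\A\subset\R^d$, and let $B_s(x)\cap\A=\emptyset$. Then for every $\rho\in(0,1)$
\[
\frac{\H(\St\cap B_{\rho s}(x))}{s}\le10^{d-1}\rho\,\Theta^{d-2}\le10\left(\frac{50d}{1-\rho}\right)^{\frac{d-2}{2}}.
\]
\end{theorem}

\begin{corollary}\label{cor:count}
In the setting of Theorem~\ref{th:upper}, the number of segments of $\St\cap B_{\rho s}(x)$, the number of its branching points, and $\#(\St\cap\partial B_{\rho s}(x))$ are all at most $(30\Theta)^{d-1}$.
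\end{corollary}

The main result is that these bounds have the right order in both parameters simultaneously.

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ with the following property. For every $d\ge3$ and every $\rho\in(0,1)$ there is a finite set $\A\subset\mathbb S^{d-1}$ such that every Steiner tree $\St$ for $\A$ satisfies
\[
\H(\St\cap B_\rho)\ge c^d\rho\,\Theta^{d-2}
\]
and has at least $c^d\Theta^{d-1}$ branching points in $B_\rho$.
\end{theorem}

A forest has at least as many edges and leaves as branching points, so all three estimates of Corollary~\ref{cor:count} are sharp in the same sense. For $d\ge3$ this answers Questions~2.5 and~2.6 of~\cite{T} up to a factor $e^{O(d)}$, uniformly in $\rho$. For fixed $d$ and $\rho\to1$ the extremal length has the exact order $(1-\rho)^{-(d-2)/2}$. For fixed $\rho$ it is $d^{d/2}e^{O(d)}$, so no bound exponential in $d$ is possible. The constant $c$ that we obtain is very small.

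The proof of Theorem~\ref{th:upper} follows the differential inequality method of~\cite{CPT}. The gain comes from replacing the coarea inequality by the first variation identity.

The example for Theorem~\ref{th:lower} consists of binary trees with edges of length about $\kappa$, each branching in a direction orthogonal to the radius and to the nearby edges. Such a tree advances radially by only about $\kappa^2$ per generation, so a number of generations proportional to $d$ crosses a shell of width about $d\kappa^2$. The tree then has $e^{O(d)}$ vertices, and $\kappa^{-(d-1)}e^{-O(d)}$ rotated copies of it can be kept apart. This suggests taking $\kappa$ of order $1/\Theta$.

The difficulty is to prove that a \emph{shortest} connection of the leaves follows these trees. Orthogonal branching goes back to the trees of Chung and Gilbert for the regular simplex~\cite{CG}, whose optimality is conjectural, see~\cite{FGKMP}. Planar binary trees are known to be optimal when the edge lengths decay rapidly~\cite{CT}, whereas we need almost equal lengths. We bound the length of a competitor from below by a sum of distances between affine hulls, and the product of these distances by the volume of a simplex. (Other inequalities between the length of a connected set and the volume of its hull are studied in~\cite{Tilli}.) This applies only to boundedly many branches at a time, and we pass to the whole competitor by contracting subtrees and long chains. The last step borrows from the subtree and chain reductions of Allen and Steel~\cite{AS}.

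\paragraph{Structure of the paper.} Section~\ref{sec:classics} recalls the standard tools. Section~\ref{sec:twisted} introduces twisted forests, proves the key Proposition~\ref{pr:move} and constructs the example. The results stated above are proved in Section~\ref{sec:regularity}; the upper bounds in Subsection~\ref{subsec:upper} depend only on Section~\ref{sec:classics}. Some remaining questions are listed in Section~\ref{sec:open}.

\section{Classical results}\label{sec:classics}

\subsection{Points on a sphere}

A cap of angular radius $\varphi\le\pi/2$ in $\mathbb S^{d-1}$ has normalized area $\mu(\varphi)$, where
\begin{equation}\label{eq:cap}
\frac{\sin^{d-1}\varphi}{2d}\le\mu(\varphi)\le\sin^{d-1}\varphi .
\end{equation}
For the left inequality, project the cap to its base and note that the sphere has area $d\omega_d\le2d\omega_{d-1}$, where $\omega_d$ is the volume of the unit ball. For the right one, note that the convex hull of the cap lies in a ball of radius $\sin\varphi$. We also use concentration of measure~\cite[Lemma~2.2]{Ball}: if $e$ is a uniformly random unit vector of an $m$-dimensional subspace of $\R^d$, then for $v\in\R^d$ and $0<\varepsilon<1$
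\begin{equation}\label{eq:conc}
\mathbb P\bigl(|\ip ev|>\varepsilon|v|\bigr)\le2\exp(-m\varepsilon^2/2).
\end{equation}

The next lemma appears in~\cite{CPT} with a slightly different constant.

\begin{lemma}\label{lm:sphere}
Any $t$ points of $\mathbb S^{d-1}$ lie in a connected set of length at most $10\,t^{\frac{d-2}{d-1}}$.
\end{lemma}

\begin{proof}
If the least distance among $j\ge2$ points is $2\sin\varphi$, the open caps of radius $\varphi$ around them are disjoint. By~\eqref{eq:cap} this distance is at most $2(2d/j)^{1/(d-1)}\le2\sqrt6\,j^{-1/(d-1)}$. Join a closest pair, forget one of its points, and repeat. The total length is at most $2\sqrt6\sum_{j\le t}j^{-1/(d-1)}\le4\sqrt6\,t^{(d-2)/(d-1)}$.
\end{proof}

\subsection{Length formula in a ball}

Let $\St$ be a Steiner set of finite length with no terminals in $B_1$. For $r<1$ put
\[
L_r=\H(\St\cap B_r),\qquad t_r=\#(\St\cap\partial B_r).
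\]
Call $r$ \emph{regular} if $\partial B_r$ contains no vertex of $\St$ and is tangent to no edge. On each interval $(0,R]$ with $R<1$ all but finitely many radii are regular. The function $L_r$ is continuous, and smooth near regular radii. The first identity in the proof below is Maxwell's formula~\cite{GP}; it also underlies the monotonicity formula for stationary networks~\cite{AA}.

\begin{lemma}\label{lm:CS}
For every regular $r$ we have $r\,t_r^2\le L_rL_r'$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_{t_r}\in[0,\pi/2)$ be the angles between $\St$ and the radii at the points of $\St\cap\partial B_r$. Write the length of each edge $[ab]$ of $\St\cap\overline{B_r}$ as $\ip a{\frac{a-b}{|a-b|}}+\ip b{\frac{b-a}{|b-a|}}$ and sum. The terms at Steiner points cancel, so $L_r=r\sum\cos\varphi_i$. Also $L_r'=\sum1/\cos\varphi_i$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

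\section{Twisted forests}\label{sec:twisted}

We fix several absolute constants; only the order in which they are chosen matters. Put $Q=2\cdot10^8$ and $\Lambda=2^{Q+12}$, and choose a positive integer $D$ with
\begin{equation}\label{eq:D}
2\Lambda\,2^{-D}+500\sqrt{72\,(3/4)^{D}}<\frac1{400}.
\end{equation}
Put $M=10^{11}QD$ and $\xi=1/(1000M)$. Choose an integer $J$ with $180\cdot2^{-J}\le\xi/10$, and put $K=10(MQ+J)$. Finally, $\lambda_0>1$ satisfies $\lambda_0^Q\le16/15$; it will be decreased once, in Subsection~\ref{subsec:volume}.

\subsection{Arrows and branches}

Let $F$ be a finite forest with all degrees equal to $1$ or $3$, whose vertices are placed in $\R^d$ so that the edges have positive lengths. An \emph{arrow} is an oriented edge. An arrow $\alpha$ has tail $y_\alpha$, length $\ell_\alpha$, unit direction $u_\alpha$ and opposite arrow $\bar\alpha$. It is \emph{final} if its head is a leaf. Otherwise it has two \emph{successors} $\alpha^+,\alpha^-$, the arrows other than $\bar\alpha$ that leave its head.

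We write $\beta\preceq\alpha$ if $\beta$ is obtained from $\alpha$ by passing to a successor $j\ge0$ times, and call $j$ the \emph{depth} of $\beta$ in $\alpha$. These arrows form the \emph{branch} of $\alpha$. Those of positive depth, and their opposites, are said to lie \emph{beyond} $\alpha$. Let $A_\alpha$ be the set of heads of the final arrows in the branch. Two arrows are \emph{disjoint} if $A_\alpha\cap A_\beta=\emptyset$; within one component this means $\beta\preceq\bar\alpha$. The distance $\dist_F(\alpha,\beta)$ is the number of edges between the tails, and is infinite for different components.

\begin{definition}
Let $1\le\lambda\le\lambda_0$. The forest $F$ is \emph{twisted} with ratio $\lambda$ if
\begin{itemize}
\item[(T1)] $\ip{u_\alpha}{u_\beta}=2^{-j}$ whenever $\beta$ has depth $j\le K$ in $\alpha$;
\item[(T2)] the lengths of adjacent edges differ by a factor of at most $\lambda$;
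\item[(T3)] $|y_\alpha-y_\beta|>1000\max(\ell_\alpha,\ell_\beta)$ whenever $\dist_F(\alpha,\beta)>Q$.
\end{itemize}
\end{definition}

Until Subsection~\ref{subsec:example}, $F$ is an arbitrary twisted forest. By (T1) its edges meet at angles $2\pi/3$, so for each non-final $\alpha$ there is a unit vector $e_\alpha\perp u_\alpha$ with
\begin{equation}\label{eq:u}
u_{\alpha^\pm}=\tfrac12u_\alpha\pm\tfrac{\sqrt3}2e_\alpha .
\end{equation}
Whenever $e_\alpha$ is mentioned, $\alpha$ is understood to be non-final. For arrows at distance at most $K-3$ we have
\begin{equation}\label{eq:orth}
e_\alpha\perp u_\gamma\ \text{ if $\gamma$ is not beyond $\alpha$};\qquad
e_\alpha\perp e_\gamma\ \text{ if $\alpha\ne\gamma$ lie in a common branch}.
\end{equation}
Indeed, in the first case orient $\gamma$ so that $\alpha\preceq\gamma$. Then $\alpha^+$ and $\alpha^-$ have the same depth in $\gamma$, and (T1) applies. In the second case we may assume $\gamma\not\preceq\alpha$ and apply the first case to $\gamma^\pm$.

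\subsection{The potential of a branch}

We use the dual description of the length of a tree by balanced forces of norm at most one, compare~\cite{IT}. Given an arrow $\alpha$ and a vector $p$ with $|p|\le1$, define $p_\beta$ for $\beta\preceq\alpha$ by $p_\alpha=p$ and
\begin{equation}\label{eq:p}
p_{\beta^\pm}=\frac{1\mp\sqrt3\,t_\beta}{2}\,p_\beta\pm\frac{\sqrt3}2e_\beta,\qquad t_\beta=\ip{p_\beta}{e_\beta}.
\end{equation}
Then $p_{\beta^+}+p_{\beta^-}=p_\beta$. All these vectors have norm at most $1$: if $a$ is the coefficient of $p_\beta$ in~\eqref{eq:p}, then by induction $|p_{\beta^\pm}|^2\le a^2+a(1-2a)+\frac34\le1$. Put $\delta_\beta=1-\ip{p_\beta}{u_\beta}\in[0,2]$. From~\eqref{eq:u} and~\eqref{eq:p},
\begin{equation}\label{eq:delta}
\delta_{\beta^+}+\delta_{\beta^-}=\tfrac12\delta_\beta+\tfrac32t_\beta^2 .
\end{equation}
Let $E_\alpha(p)=\sum_{\beta\preceq\alpha}\ell_\beta\delta_\beta\ge0$, where final arrows are counted twice.

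\begin{lemma}\label{lm:decay}
Let $\Sigma_j$ be the sum of $\delta_\beta$ over the arrows of depth $j$ in $\alpha$.
\begin{itemize}
\item[(i)] $\Sigma_j\le18\,(3/4)^j\delta_\alpha$ for all $j$, and $E_\alpha(p)\le180\,\ell_\alpha\delta_\alpha$.
\item[(ii)] If $p\perp e_\beta$ for all $\beta$ of depth less than $J$ in $\alpha$, then $E_\alpha(p)\le\lambda^J(2+\xi/10)\,\ell_\alpha\delta_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The vectors $e_\gamma$ with $\gamma$ of depth less than $25$ in $\alpha$ are orthonormal and orthogonal to $u_\alpha$. Let $Z_\beta$ be the sum of $\ip{p_\beta}{e_\gamma}^2$ over those of them with $\gamma\preceq\beta$. Then $Z_\beta\le1$ and $Z_\alpha\le1-\ip p{u_\alpha}^2\le2\delta_\alpha$. For a non-final $\beta$ of depth less than $25$ put $r=\sqrt3|t_\beta|$. By~\eqref{eq:p},
\[
Z_{\beta^+}+Z_{\beta^-}\le\frac{(1+r)^2}4\,(Z_\beta-t_\beta^2)\le\frac{(1+r)^2(3-r^2)}{12}\,Z_\beta\le\frac23Z_\beta,
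\]
because $8-(1+r)^2(3-r^2)=(r-1)^2(r^2+4r+5)$. Since $t_\beta^2\le Z_\beta$, \eqref{eq:delta} gives $\Sigma_{j+1}\le\frac12\Sigma_j+3(2/3)^j\delta_\alpha$ for $j<25$. Hence $\Sigma_j\le18(2/3)^j\delta_\alpha$ for $j\le25$. As $18(2/3)^{25}<(3/4)^{25}$, restarting at the depths $25,50,\dots$ proves the first claim. The second follows from (T2) and $\frac34\lambda\le\frac45$.

(ii) By~\eqref{eq:orth} and~\eqref{eq:p}, $t_\beta=0$ at depths less than $J$. There~\eqref{eq:delta} reads $2\delta_\beta=\delta_\beta+2\delta_{\beta^+}+2\delta_{\beta^-}$. Thus the sum of $\delta_\beta$ over these depths, with final arrows counted twice, is at most $2\delta_\alpha$, and $\Sigma_J\le2^{-J}\delta_\alpha$. It remains to apply (i) to the arrows of depth $J$.
\end{proof}

Put $h_\alpha=\ell_\alpha/(2\lambda-1)$ and define the \emph{potential} of $\alpha$ by
\[
H_\alpha(x,p)=h_\alpha+\ip p{x-y_\alpha}+E_\alpha(p),\qquad H_\alpha(x)=\min_{|p|\le1}H_\alpha(x,p).
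\]
Both functions are $1$-Lipschitz in $x$. Informally, $H_\alpha(x)$ is a reward for the leaves of the branch minus the cost of connecting them to $x$ along the branch. Lemma~\ref{lm:decay}(i) gives
\begin{equation}\label{eq:coercive}
H_\alpha(x)\le361\,\ell_\alpha-|x-y_\alpha|.
\end{equation}
For a non-final $\beta$ we have $h_{\beta^+}+h_{\beta^-}\le h_\beta+\ell_\beta$ and $y_{\beta^\pm}=y_\beta+\ell_\beta u_\beta$. Therefore
\begin{equation}\label{eq:super}
H_{\beta^+}(x,p_{\beta^+})+H_{\beta^-}(x,p_{\beta^-})\le H_\beta(x,p_\beta),\qquad\text{and so}\qquad H_{\beta^+}(x)+H_{\beta^-}(x)\le H_\beta(x).
\end{equation}
For a final arrow $\alpha$ with head $a$, the definition gives
\begin{equation}\label{eq:leaf}
H_\alpha(a)=h_\alpha+\ell_\alpha=\frac{2\lambda}{2\lambda-1}\,\ell_\alpha .
\end{equation}

\subsection{A volume inequality}\label{subsec:volume}

A \emph{packet} is a nonempty set $X$ of at most $2M$ pairwise disjoint arrows at mutual distances at most $2MQ$. To \emph{normalize} it at one of its arrows, rescale the space so that this arrow has length $1$. Then redraw its component with the same directions and with all lengths equal to $1$, keeping the tail of the chosen arrow in place. Let $\hat y_\alpha$ be the tails in the new drawing, and put
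\[
m_\alpha=\hat y_\alpha+2u_\alpha .
\]
We fix $\lambda_0$ so close to $1$ that all arrows within distance $3MQ$ of the chosen one satisfy
\begin{equation}\label{eq:close}
|\ell_\alpha-1|\le\tfrac1{100},\qquad|h_\alpha-1|+|y_\alpha-\hat y_\alpha|\le\tfrac\xi2,\qquad\lambda^J(2+\xi/10)\,\ell_\alpha\le2+\tfrac\xi4 .
\end{equation}
By Lemma~\ref{lm:decay}(ii), for such arrows
\begin{equation}\label{eq:tip}
H_\alpha(x)\le3+\ip p{x-m_\alpha}+\xi\quad\text{if $|p|\le1$ and $p\perp e_\beta$ for all $\beta$ of depth less than $J$ in $\alpha$.}
\end{equation}
Computations with a packet involve only arrows within distance $3MQ+J$ of the chosen one. By the choice of $K$, both (T1) and~\eqref{eq:orth} apply to all of them.

For $X=\{\alpha_0,\dots,\alpha_n\}$ let $\Delta(X)$ be the $n$-dimensional volume of the parallelepiped spanned by the vectors $(m_{\alpha_i}-m_{\alpha_0})/\sqrt{12}$, with $\Delta(X)=1$ for $n=0$. Let $\Pi(X)$ be the affine hull of the points $m_{\alpha_i}$. For a partition $X=X_1\sqcup X_2$ into nonempty parts put
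\[
\sigma(X_1,X_2)=\dist\bigl(\Pi(X_1),\Pi(X_2)\bigr)/\sqrt{12}.
\]
To compute $\Delta(X)$ one may use the spanning vectors of $X_1$, those of $X_2$, and the scaled common perpendicular of $\Pi(X_1)$ and $\Pi(X_2)$. Hence
\begin{equation}\label{eq:Hadamard}
\Delta(X)\le\Delta(X_1)\,\Delta(X_2)\,\sigma(X_1,X_2),
\end{equation}
with equality if $\Pi(X_1)$ and $\Pi(X_2)$ have orthogonal directions.

A \emph{hole} of $X$ is an arrow of the same component that is disjoint from all members of $X$ and is $\preceq$-maximal with this property. Distinct holes are disjoint, and $X$ lies in the branch of $\bar\eta$ for every hole $\eta$. For instance, the only hole of $\{\alpha\}$ is $\bar\alpha$. Let $b(X)$ be the number of holes.

\begin{lemma}\label{lm:volume}
Let $X$ be a normalized packet, or a nonempty subset of one.
\begin{itemize}
\item[(i)] If $X=X_1\sqcup X_2$, where $X_1$ and $X_2$ lie in the branches of disjoint, non-opposite arrows $\gamma_1$ and $\gamma_2$, then $\sigma(X_1,X_2)^2\ge1+\frac14\dist_F(\gamma_1,\gamma_2)$. For opposite arrows, $\sigma(\{\alpha\},\{\bar\alpha\})^2=\frac34$.
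\item[(ii)] $\Delta(X)^2\ge(b(X)+3)/4$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:u}, $m_{\beta^\pm}=m_\beta\pm\sqrt3e_\beta$. So for any $Y\subset X$ lying in the branch of $\gamma$,
\begin{equation}\label{eq:span}
\Pi(Y)\subset m_\gamma+\operatorname{span}\{e_\beta:\alpha\prec\beta\preceq\gamma\text{ for some }\alpha\in Y\}.
\end{equation}

(i) Let $n=\dist_F(\gamma_1,\gamma_2)$. Then $m_{\gamma_2}-m_{\gamma_1}=2v_0+v_1+\dots+v_n+2v_{n+1}$, where the $v_i$ are the directions of the consecutive arrows from $\bar\gamma_1$ to $\gamma_2$. Since $\ip{v_i}{v_j}=2^{-|i-j|}$, this vector has inner product $3$ with every $v_i$, so its squared norm is $3(n+4)$. By~\eqref{eq:orth} it is orthogonal to both spans in~\eqref{eq:span}, which proves the inequality. For opposite arrows, $m_\alpha-m_{\bar\alpha}=3u_\alpha$.

(ii) Suppose first that $X$ has a hole $\eta$, and use induction on $\#X$. For $\#X=1$ there is equality. Otherwise let $\gamma\preceq\bar\eta$ be the smallest arrow whose branch contains $X$. The branches of $\gamma^\pm$ split $X$ into nonempty parts $X^\pm$. Let $\gamma_\pm\preceq\gamma^\pm$ be the smallest arrows whose branches contain $X^\pm$, and let $n=\dist_F(\gamma_+,\gamma_-)$. The holes of $X$ are $\bar\gamma$, the $n$ arrows branching off on the way from $\gamma^\pm$ to $\gamma_\pm$, and the holes of $X^\pm$ other than $\bar\gamma_\pm$. By~\eqref{eq:orth} and~\eqref{eq:span} equality holds in~\eqref{eq:Hadamard}, so
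\[
\Delta(X)^2\ge\Bigl(1+\frac{b(X^+)-1}4\Bigr)\Bigl(1+\frac{b(X^-)-1}4\Bigr)\Bigl(1+\frac n4\Bigr)\ge1+\frac{b(X)-1}4 .
\]
If $X$ has no hole, remove a member $\alpha$. The remainder $Y$ has a hole, so $\Delta(Y)\ge1$. By~\eqref{eq:span}, $\Pi(Y)\subset m_{\bar\alpha}+u_\alpha^\perp$, and this hyperplane is at distance $3$ from $m_\alpha$. Thus $\Delta(X)^2\ge3/4$.
\end{proof}

\subsection{Simplification of a competitor}

A \emph{scheme} is a finite rooted tree in which every node has zero or two children, with the following data. Each node $w$ has a position $x_w\in\R^d$. Each childless node $v$, called a \emph{tip}, has a \emph{label} $\alpha_v$, which is an arrow of $F$, and owns a set $S_v$ of leaves of $F$. The sets $S_v$ are pairwise disjoint. Nodes that are not tips are \emph{internal}.

Let $\nu_\alpha$ be the probability measure on $A_\alpha$ giving mass $2^{-j}$ to the head of a final arrow of depth $j$. For a node $w$ put
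\[
U_w=\sum_vH_{\alpha_v}(x_v)-(\text{total length of the edges below }w),\qquad
V_w=U_w-\Lambda\sum_v\ell_{\alpha_v}\nu_{\alpha_v}(A_{\alpha_v}\setminus S_v).
\]
The sums run over the tips below $w$, where a tip counts as lying below itself. The last term is a \emph{penalty} for the leaves that a tip represents but does not own. The \emph{value} of the scheme is $V_{\rm root}$.

Suppose that the labels below $w$ are distinct members of a normalized packet, and denote their set by $X_w$. If $w$ has children $w_1,w_2$, put $\sigma_w=\sigma(X_{w_1},X_{w_2})$; it is positive by~\eqref{eq:Hadamard} and Lemma~\ref{lm:volume}. Define
\[
g(\sigma)=\sigma-1-\log\sigma\ge0,\qquad G_w=\sum_zg(\sigma_z),
\]
where $z$ runs over the internal nodes of the subtree of $w$. We shall use that
\begin{equation}\label{eq:gap}
g(\sigma)>\tfrac1{160}\qquad\text{if }\sigma^2=\tfrac34\text{ or }\sigma^2\ge\tfrac54 .
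\end{equation}
Call a vector $p$ \emph{admissible} for $w$ if $|p|\le1$ and $p$ is orthogonal to $\Pi(X_w)$ and to all $e_\beta$ with $\beta$ of depth less than $J$ in a member of $X_w$. The induction step in the next lemma is a dual form of Melzak's construction~\cite{Melzak}.

\begin{lemma}\label{lm:det}
If $p$ is admissible for $w$ and $m\in\Pi(X_w)$, then
\[
U_w\le3-3G_w-\frac32\log\frac{b(X_w)+3}4+\ip p{x_w-m}+\frac1{500}.
\]
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{eq:sum}
U_w\le3-3\sum_z(\sigma_z-1)+\ip p{x_w-m}+\xi\,\#X_w .
\end{equation}
For a tip this is~\eqref{eq:tip}. Let $w$ have children $w_1,w_2$. Choose closest points $m_i\in\Pi(X_{w_i})$ and write $m_1-m_2=\sqrt{12}\,\sigma_wf$ with $|f|=1$. The vector $f$ is orthogonal to both $\Pi(X_{w_i})$. It is parallel to $\Pi(X_w)$, so it is orthogonal to $p$ and is a combination of directions of arrows that lie beyond no member of $X_w$. By~\eqref{eq:orth}, the vectors $p_{1,2}=\frac12p\pm\frac{\sqrt3}2f$ are therefore admissible for $w_{1,2}$. Add the inequalities~\eqref{eq:sum} for the two children and use
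\[
\sum_{i=1,2}\bigl(\ip{p_i}{x_{w_i}-m_i}-|x_w-x_{w_i}|\bigr)\le\sum_{i=1,2}\ip{p_i}{x_w-m_i}=\ip p{x_w-m}-3\sigma_w .
\]
This proves~\eqref{eq:sum}. By~\eqref{eq:Hadamard}, $\prod_z\sigma_z\ge\Delta(X_w)$, so $\sum_z(\sigma_z-1)\ge G_w+\log\Delta(X_w)$. It remains to use Lemma~\ref{lm:volume}(ii) and $2M\xi=1/500$.
\end{proof}

Let $\ell_*$ be the least edge length in $F$. A node is \emph{small} if there are at most $2M$ tips below it. To \emph{contract} an internal node $w$ to an arrow $\beta$ means to delete its descendants and make $w$ a tip with label $\beta$, owning all the leaves that the deleted tips owned. We allow three \emph{moves}.
\begin{itemize}
\item \emph{Pruning.} If a small node $w$ with parent $w'$ satisfies $V_w-|x_w-x_{w'}|\le-\ell_*$, delete $w'$ and the subtree of $w$. The other child of $w'$ is attached to the parent of $w'$, or becomes the root.
\item \emph{Merging.} If the children of $w$ are tips labelled $\beta^+$ and $\beta^-$, contract $w$ to $\beta$.
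\item \emph{Collapse.} Contract a small internal node to some arrow, provided that this increases the value by at least $\ell_*/100$.
\end{itemize}
Every move reduces the number of tips and keeps the positions of the remaining nodes. A pruning increases the value by at least $\ell_*$, by the triangle inequality. A merging does not decrease the value, by~\eqref{eq:super} and because $\nu_\beta=\frac12(\nu_{\beta^+}+\nu_{\beta^-})$ and $\ell_\beta\le2\ell_{\beta^\pm}$. If a tip $v$ with parent $v'$ cannot be pruned, then~\eqref{eq:coercive} gives
\begin{equation}\label{eq:alive}
|x_{v'}-y_{\alpha_v}|<362\,\ell_{\alpha_v},\qquad\nu_{\alpha_v}(A_{\alpha_v}\setminus S_v)<362/\Lambda<2^{-Q-3}.
\end{equation}

\begin{proposition}\label{pr:move}
Every scheme with more than $2M$ tips admits a move.
\end{proposition}

\begin{proof}
Assume that no pruning and no merging is possible. We find a collapse.

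\smallskip
\emph{Step 1: small nodes are localized.} We prove by induction that every small node $w$, with parent $w'$, has the following properties.
\begin{itemize}
\item[(a)] Any two tips below $w$ are linked by a sequence of tips below $w$ in which consecutive labels are at distance at most $Q$. Different tips below $w$ have disjoint labels. In particular, $X_w$ is a packet.
\item[(b)] $G_w<3/2$, $b(X_w)<60$, and $|x_w-x_{w'}|\le5\ell_\alpha$ for every $\alpha\in X_w$.
\item[(c)] Some tip lies at most $8$ generations below $w$. The label $\alpha$ of any such tip satisfies $|x_{w'}-y_\alpha|\le500\,\ell_\alpha$.
\end{itemize}

Property (a) is trivial for a tip, so let $w$ be internal. By (c) for its children and (T3), some label below the first child is within distance $Q$ of some label below the second. This gives the linking sequences.

Consider two different tips whose labels $\alpha,\beta$ are at distance at most $Q+1$ and are not disjoint. Then $\alpha$ and $\beta$ are comparable or point towards each other. In both cases some arrow $\gamma$ has depth at most $Q+1$ in each of them. By~\eqref{eq:alive}, each of the two tips owns a set of $\nu_\gamma$-measure greater than $3/4$, which is impossible. So labels at distance at most $Q+1$ are disjoint.

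Now suppose that a label below $w$ lies beyond another such label $\alpha$, and take a linking sequence to it from the tip labelled $\alpha$. The first label in this sequence that lies beyond $\alpha$ is within distance $Q+1$ of $\alpha$, because the path to its tail from the previous tail passes through the head of $\alpha$. It is not disjoint from $\alpha$, a contradiction. So no label lies beyond another one, and no two are equal. This proves (a).

For (b), normalize $X_w$ at $\alpha$, so that $\ell_*\le1$. Since $w$ cannot be pruned, Lemma~\ref{lm:det} with $p=0$ gives
\[
3G_w+\frac32\log\frac{b(X_w)+3}4+|x_w-x_{w'}|<4.002 .
\]
The middle term is at least $\frac32\log\frac34>-0.44$, and (b) follows.

Call a node with two tip children a \emph{cherry}. The two labels of a cherry in the subtree of $w$ have different tails, since no merging is possible. By Lemma~\ref{lm:volume}(i) and~\eqref{eq:gap}, each cherry contributes more than $1/160$ to $G_w$. So there are fewer than $240<2^8$ cherries, and some tip lies at most $8$ generations below $w$. The estimate in (c) follows from~\eqref{eq:alive} and from (b) for the nodes between this tip and $w'$.

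\smallskip
\emph{Step 2: a part of the scheme follows a path in $F$.} Take a minimal node with more than $M$ tips below it; it is small. Its subtree has at least $M$ internal nodes. Fewer than $240$ of them are cherries, and hence fewer than $240$ have no tip child. The others form fewer than $480$ chains. So there are small internal nodes $w_0,\dots,w_n$ with $n\ge M/480-1$ such that the children of $w_i$ are $w_{i-1}$ and a tip, whose label we call $\alpha_i$. By (c) for the children of $w_{i+1}$ and (T3),
\begin{equation}\label{eq:consecutive}
\dist_F(\alpha_i,\alpha_{i+1})\le Q .
\end{equation}

The arrow $\alpha_i$ lies in the branch of a hole $\eta$ of $X_{w_{i-1}}$, say at depth $j_i$. When $\alpha_i$ is added, this hole is replaced by $j_i$ new ones and the other holes stay unchanged. If $j_i\ge2$, then $\sigma_{w_i}^2\ge5/4$ by Lemma~\ref{lm:volume}(i) applied to $\bar\eta$ and $\alpha_i$. By (b) and~\eqref{eq:gap} this happens fewer than $240$ times. In a run of steps with $j_i\le1$ the number of holes does not grow, so fewer than $60$ of these steps have $j_i=0$. Hence there are at least $M/10^7=10^4QD$ consecutive steps with $j_i=1$.

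In each of these steps one hole advances to a successor, the other successor being $\alpha_i$. Its distance to every other hole grows by one. If steps $i$ and $i+1$ advance different holes, then afterwards these two holes are at distance at most $Q$, by~\eqref{eq:consecutive}. For a given pair of holes this can happen at most $Q+1$ times, and there are fewer than $1800$ pairs. So some $D$ consecutive steps advance the same hole.

Renumber so that these steps lead from $w_0$ to $w_D$. Let $\eta_0,\dots,\eta_D$ be the successive positions of the hole, and put $\beta_i=\bar\eta_i$. Then $X_{w_0}$ lies in the branch of $\beta_0$, and the successors of $\beta_i$ are $\beta_{i-1}$ and $\alpha_i$ for $1\le i\le D$.

\smallskip
\emph{Step 3: contracting $w_D$ to $\beta_D$ is a collapse.} Normalize $X_{w_D}$ and write $x_i=x_{w_i}$. Choose $p$ with $H_{\beta_D}(x_D)=H_{\beta_D}(x_D,p)$, propagate it by~\eqref{eq:p}, and put $p_i=p_{\beta_i}$. We have
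\[
U_{w_i}\le U_{w_{i-1}}-|x_i-x_{i-1}|+H_{\alpha_i}(x_i,p_{\alpha_i}).
\]
By~\eqref{eq:super} and the Lipschitz property, $H_{\beta_i}(x_i,p_i)-U_{w_i}$ is therefore nondecreasing in $i$.

We estimate this difference at $i=0$. Put $u=u_{\beta_0}$. Lemma~\ref{lm:decay}(i) gives $|p_0-u|^2\le2\delta_{\beta_0}\le72(3/4)^D$. Since $y_{\beta_0}=y_{\alpha_1}$, we have $|x_0-y_{\beta_0}|\le500$ by (b) and~\eqref{eq:alive}. Using $E_{\beta_0}\ge0$ and~\eqref{eq:close}, we obtain
\[
H_{\beta_0}(x_0,p_0)\ge1+\ip u{x_0-\hat y_{\beta_0}}-\xi-500\sqrt{72(3/4)^D}.
\]
On the other hand, by~\eqref{eq:orth} and~\eqref{eq:span} the vector $u$ is admissible for $w_0$, and $\ip u{m-\hat y_{\beta_0}}=2$ for $m\in\Pi(X_{w_0})$. The set $X_{w_0}$ has a hole, and the subtree of $w_0$ contains a cherry. So Lemma~\ref{lm:det} gives
\[
U_{w_0}\le1+\ip u{x_0-\hat y_{\beta_0}}-\frac3{160}+\frac1{500}.
\]

Finally, $\nu_{\beta_D}(A_{\beta_0})=2^{-D}$, and $\ell_{\beta_D}\nu_{\beta_D}\le\ell_{\alpha_i}\nu_{\alpha_i}$ on $A_{\alpha_i}$. So the contraction increases the penalty by at most $2\Lambda2^{-D}$. By~\eqref{eq:D}, the value grows by at least
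\[
\frac3{160}-\frac1{500}-\xi-\frac1{400}>\frac1{100}\ge\frac{\ell_*}{100}.\qedhere
\]
\end{proof}

\subsection{An example with many components}\label{subsec:example}

Put $k=\lfloor10^{-21}d\rfloor$. Let $T$ be the rooted tree with one edge of level $0$, leaving the root, in which every edge of level $i<k$ is followed by two edges of level $i+1$. It has $2^{k+1}$ vertices. Arrows pointing away from the root are called \emph{downward}, and $z_\gamma$ denotes the head of a downward arrow $\gamma$. The level of $z_\gamma$ is that of $\gamma$, and the root has level $-1$.

\begin{proposition}\label{pr:example}
There are absolute constants $d_0$ and $0<\kappa_0<10^{-4}$ such that for $d\ge d_0$ and $0<\kappa\le\kappa_0$ there is a twisted forest in $\R^d$, with some ratio $\lambda$, which consists of $N\ge(8000\kappa)^{-(d-1)}$ copies of $T$ and satisfies
\[
|z_\gamma|=\lambda^{i-k},\qquad\ell_\gamma=\kappa|z_\gamma|
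\]
for every downward arrow $\gamma$ of level $i$.
\end{proposition}

\begin{proof}
Define $\lambda>1$ by $\kappa^2=(1-\lambda^{-2})\frac{2\lambda-1}{2\lambda+1}$. For small $\kappa_0$ we have $\lambda\le\lambda_0$.

\emph{One tree.} We draw $T$ level by level, maintaining the two required equalities together with $\ip{z_\gamma}{u_\gamma}=\frac{2\lambda}{2\lambda-1}\ell_\gamma$. The first edge can be placed in this way since $2\kappa\le1$. Put $\varepsilon=10^{-10}$. To continue an arrow $\gamma$, choose a unit vector $e_\gamma$ such that
\begin{itemize}
\item $e_\gamma$ is orthogonal to $z_\gamma$ and to all edges already drawn within distance $K$ of $\gamma$;
\item $|\ip{e_\gamma}v|\le\varepsilon|v|$ for every difference $v$ of two vertices already drawn.
\end{itemize}
For large $d$ the first condition leaves a subspace of dimension at least $d/2$. The second can then be met by~\eqref{eq:conc}, because $2\cdot4^{k+1}\exp(-\varepsilon^2d/4)<1$. Draw $\gamma^\pm$ with directions~\eqref{eq:u} and length $\lambda\ell_\gamma$. Then
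\[
\ip{z_{\gamma^\pm}}{u_{\gamma^\pm}}=\frac{\lambda\ell_\gamma}{2\lambda-1}+\lambda\ell_\gamma=\frac{2\lambda}{2\lambda-1}\ell_{\gamma^\pm},\qquad
|z_{\gamma^\pm}|^2=|z_\gamma|^2+\lambda^2\ell_\gamma^2\,\frac{2\lambda+1}{2\lambda-1}=\lambda^2|z_\gamma|^2,
\]
so the equalities persist. Condition (T2) is clear. Condition (T1) is unchanged when a path is reversed, and it is preserved at each step by the first requirement on $e_\gamma$.

To check (T3), note first that
\begin{equation}\label{eq:almost}
|\ip{e_\gamma}{u_\beta}|\le2\varepsilon\qquad\text{if $\gamma$ is downward and $\beta$ is not beyond $\gamma$.}
\end{equation}
For edges drawn before $e_\gamma$ was chosen this holds by construction. For later edges it follows by induction from~\eqref{eq:u}: the vector $e_\gamma$ is parallel to $z_{\gamma^+}-z_{\gamma^-}$, so $|\ip{e_\gamma}{e_\beta}|\le\varepsilon$ for every $e_\beta$ chosen later.

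Let $a,b$ be vertices more than $Q$ edges apart, the level of $a$ being at least that of $b$, and put $\ell=\kappa|a|$. The edges at $a$ and $b$ are not longer than $2\ell$, so it suffices to exclude $|a-b|\le2000\ell$. Suppose that this inequality holds, and put $q=Q/2$. The path from $a$ to $b$ starts with more than $q$ upward steps. Let $a'$ be the vertex reached after $q$ of them. Let $b'$ be the ancestor of $b$ at the level of $a'$ if the level of $b$ is larger than that, and $b'=b$ otherwise.

Consider the $q$ downward arrows $\gamma$ that have a successor on the path from $a'$ to $a$. For each of them, $a'$ and $b'$ were drawn before $e_\gamma$ was chosen, and $|a'-b'|\le(2000+2q)\ell$. By (T1), the edges between $a'$ and $z_\gamma$ are orthogonal to $e_\gamma$, and the directions of the edges from $z_\gamma$ to $a$ have inner products with $e_\gamma$ of one sign. Applying~\eqref{eq:almost} to the edges between $b'$ and $b$, we get
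\[
|\ip{e_\gamma}{a-b}|\ge\tfrac{\sqrt3}2\lambda^{-q}\ell-\varepsilon(2000+2q)\ell-2\varepsilon q\ell\ge\ell/2 .
\]
These $q$ vectors $e_\gamma$ are orthonormal, so $|a-b|\ge\sqrt q\,\ell/2=5000\ell$, a contradiction.

\emph{Many trees.} Call two rotated copies of $T$ compatible if $|a-b|>2000\kappa\max(|a|,|b|)$ for every vertex $a$ of the first and every vertex $b$ of the second. The edges at a vertex $a$ are not longer than $2\kappa|a|$, so pairwise compatible copies form a twisted forest. Take a maximal such family. It is finite by compactness; let $N$ be its size. If $a,b$ violate the inequality, the angle between them is acute and its sine is at most $2000\kappa$. By~\eqref{eq:cap}, a uniformly rotated copy is incompatible with a given one with probability at most $4^{k+1}(2000\kappa)^{d-1}\le(8000\kappa)^{d-1}$. Maximality gives $N(8000\kappa)^{d-1}\ge1$.
\end{proof}

\section{Regularity}\label{sec:regularity}

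\subsection{Lower bound}

We begin with high dimensions. The absolute constant $d_0$ is increased in the next proof.

\begin{lemma}\label{lm:high}
Let $d\ge d_0$, $0<\kappa\le\kappa_0$ and $k\kappa^2\ge16Q^3\log(1/\rho)$. Let $\A\subset\mathbb S^{d-1}$ be the set of vertices of level $k$ in the forest of Proposition~\ref{pr:example}. Then every Steiner tree $\St$ for $\A$ has at least $N$ branching points and length at least $2^{-d}\kappa N$ in $B_\rho$.
\end{lemma}

\begin{proof}
\emph{Step 1: few moves are prunings or collapses.} By (T1) and (T3), different leaves of the forest occupy different points. No terminal has degree three in $\St$, since all edges at it point strictly into the ball. Root $\St$ at a terminal of degree one. To every terminal that has a child, attach a second child at the same position. Now the tips correspond to the terminals. Label the tip at $a$ by the final arrow with head $a$, and let it own $\{a\}$.

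This is a scheme with zero penalty. By~\eqref{eq:leaf} its value is $N2^k\kappa\frac{2\lambda}{2\lambda-1}-\H(\St)$. One copy of $T$ has length at most $\sum_{i=0}^k2^i\kappa\lambda^{i-k}\le2^k\kappa\frac{2\lambda}{2\lambda-1}$. By Lemma~\ref{lm:sphere}, the copies can be joined to each other at cost $10N^{1-1/(d-1)}\le80000\,\kappa N$. Since $\St$ is shortest, the value is at least $-80000\,\kappa N$.

Apply moves as long as possible, always choosing a pruning if one is available. By Proposition~\ref{pr:move} we end with at most $2M$ tips, so by~\eqref{eq:coercive} the final value is at most $722M\kappa$. As $\ell_*=\kappa\lambda^{-k}$, the total number $n$ of prunings and collapses satisfies
\begin{equation}\label{eq:moves}
n\le100\lambda^k(722M+80000N).
\end{equation}

\emph{Step 2: many large branches are reproduced in $\St$.} Mark an edge of the forest if one of its arrows labels a tip that is deleted by a pruning or a collapse, is created by a collapse, or is present at the end. At most $(2M+1)(n+1)$ edges are marked.

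Let $\beta$ be a downward arrow of level $i_0=\lceil k/2\rceil$ whose branch has no marked edge. Follow the tip of a terminal of $A_\beta$ through successive mergings. Each label in this sequence is a successor of the next one, and the last label is marked. So the sequence leaves the branch, and it has to pass through $\beta$. The tip labelled $\beta$ was not created by a collapse. Hence it was obtained by merging tips labelled $\beta^\pm$, and the same argument continues down to the initial tips.

We obtain nodes $w_\gamma$ of the initial scheme, for all $\gamma\preceq\beta$, such that $w_{\gamma^\pm}$ were the children of $w_\gamma$ when it received the label $\gamma$. No pruning was available at that moment, so~\eqref{eq:alive} gives
\begin{equation}\label{eq:near}
|x_{w_\gamma}-z_\gamma|\le400\,\ell_\gamma\qquad\text{for all non-final }\gamma\preceq\beta .
\end{equation}
Call such an arrow $\beta$ \emph{intact} if, for every non-final $\gamma\preceq\beta$, the nodes $w_{\gamma^\pm}$ are the children of $w_\gamma$ already in the initial scheme. A pruning changes the parent of one node only, and a node receives at most one label during the whole process. So the number of intact arrows is at least
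\[
2^{k/2}N-(2M+2)(n+1).
\]
By~\eqref{eq:moves} and $\lambda\le16/15<\sqrt2$, this is at least $N$ when $d_0$ is large. Different intact arrows give disjoint subtrees of the initial scheme. It remains to show that each of them contains a path of length at least $\ell_*\ge2^{-d}\kappa$ that joins Steiner points and lies in $B_\rho$.

\emph{Step 3: an intact branch enters $B_\rho$.} If $\gamma\preceq\beta$ has level at most $k-2$, then $w_\gamma$ has no tip child in the initial scheme, so it is a Steiner point. We choose a descending path of such points $x_i=x_{w_{\gamma_i}}$, $i_0\le i\le k-2$, with $\gamma_i$ of level $i$. Let $v_i$ be the unit direction from $x_{i-1}$ to $x_i$. The first step is arbitrary. The directions from $x_i$ to its two children add up to $v_i$, so we can continue in such a way that
\[
\ip{x_i}{v_{i+1}}\ge\tfrac12\ip{x_i}{v_i}.
\]
Once the derivative of $|x|^2$ along this path becomes nonnegative, it stays nonnegative. Thus the path splits into at most two parts on which $|x|$ is monotone.

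Cut the path into blocks of $Q+1$ edges, discarding the remainder. For large $d_0$ there are at least $k/(4Q)$ blocks. Consider a block ending at $x_i$, and put $\ell=\ell_{\gamma_i}$. By (T3) for $\bar\gamma_i$ and $\bar\gamma_{i-Q-1}$, and by~\eqref{eq:near}, its ends are at least $200\ell$ apart. Also by~\eqref{eq:near}, its points satisfy $|x|\le2\ell/\kappa$.

If $|x|$ is monotone on an edge $[ab]$ and $|a|\le|b|$, then $|b|^2\ge|a|^2+|b-a|^2$, whence $\log(|b|/|a|)\ge|b-a|^2/(2|b|^2)$. Applying this to the longest edge, we see that $\log|x|$ changes by at least $\kappa^2/Q^2$ along any block on which $|x|$ is monotone. The whole path lies in $\overline{B_1}$. So the number of blocks not contained in $B_\rho$ is at most
\[
3+\frac{2Q^2\log(1/\rho)}{\kappa^2}\le3+\frac k{8Q}<\frac k{4Q}
\]
for large $d_0$. Some block therefore lies in $B_\rho$, and its length is at least $200\ell_*$.
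\end{proof}

In bounded dimension a much simpler example suffices.

\begin{lemma}\label{lm:low}
Let $\tau=\sqrt{1-\rho^2}\le1/2000$ and $N_0=(2000\tau)^{-(d-1)}$. There is a finite $\A\subset\mathbb S^{d-1}$ for which every Steiner tree has at least $N_0$ branching points and length at least $\tau N_0$ in $B_\rho$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cap}, a maximal $2000\tau$-separated subset of the sphere has at least $N_0$ points. Complete each of them to an equilateral triple of points on the sphere with side $200\tau$, and let $\A$ be the union of the triples. Different triples are at least $1600\tau$ apart.

We claim that for each triple $P$ there is a Steiner point $x_P$ with $2\tau\le\dist(x_P,P)\le400\tau$. By minimality, all edges of the subtree spanned by $P$ have length at most $200\tau$. If the claim fails, induction along paths shows that all vertices of this subtree lie within $2\tau$ of $P$. At least two of its edges then join the neighborhoods of different points of $P$, and their total length is at least $392\tau$. Replace these two edges by the regular tripod for $P$ and four segments joining their ends to $P$. The new set is connected, and the added length is at most $200\sqrt3\,\tau+8\tau<392\tau$. This contradiction proves the claim.

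Every $x\in\St$ is a convex combination $\sum\mu_aa$ of terminals, so
\[
1-|x|^2=\sum\mu_a|a-x|^2\ge\dist(x,\A)^2 .
\]
Hence the sets $\St\cap B_\tau(x_P)$ lie in $B_\rho$. They are disjoint, and each has length at least $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Put $C=4\cdot10^{11}Q^{3/2}$ and $\Theta_0=\max(C/\kappa_0,\,2000\sqrt{d_0})$. There are three cases, and $c$ is the least of the three absolute constants they give.

If $\Theta\le\Theta_0$, let $\A$ be an equilateral triple on a great circle. Its Steiner tree has length $3\rho$ and one branching point in $B_\rho$, which suffices for $c\le1/\Theta_0$.

If $\Theta>\Theta_0$ and $d<d_0$, then $1/\tau\ge\Theta/\sqrt{d_0}\ge2000$ by~\eqref{eq:Theta}, and Lemma~\ref{lm:low} gives both bounds.

Let $\Theta>\Theta_0$ and $d\ge d_0$, and put $\kappa=C/\Theta\le\kappa_0$. We have $k\ge10^{-22}d$ and
\[
\log\frac1\rho=-\frac{d-2}2\log(1-\Theta^{-2})\le\frac d{\Theta^2},
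\]
so $k\kappa^2\ge16Q^3\log(1/\rho)$. Lemma~\ref{lm:high} applies with $N\ge(\Theta/(8000C))^{d-1}$ and gives both bounds.
\end{proof}

\begin{remark}\label{rm:center}
For $\rho\le1/2$ the center of the ball can be taken on the tree. Apply Theorem~\ref{th:lower} with $\rho/4$ in place of $\rho$, and take $x\in\St\cap B_{\rho/4}$ and $s=3/4$. Then $B_s(x)\subset B_1$ and $B_{\rho s}(x)\supset B_{\rho/4}$, while $\Theta_d(\rho/4)\ge\Theta_d(\rho^3)\ge\Theta_d(\rho)/\sqrt3$.
\end{remark}

\subsection{Upper bound}\label{subsec:upper}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We may assume that $B_s(x)=B_1$ and $L_\rho>0$. Put $n=d-2$ and $\theta(r)=L_r/r$ for $r\in[\rho,1)$. Replacing $\St\cap B_r$ by a connected set containing $\St\cap\partial B_r$ produces a competitor. Hence $\theta\le10\,t_r^{n/(n+1)}$ by Lemma~\ref{lm:sphere}. For regular $r$, Lemma~\ref{lm:CS} now gives
\[
\theta+r\theta'=L_r'\ge\frac{t_r^2}\theta\ge\frac\theta{100}\left(\frac\theta{10}\right)^{2/n}.
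\]
In terms of $z=100\,(\theta/10)^{-2/n}>0$ this reads $rz'\le-\frac2n(1-z)$. So the continuous function $(1-z(r))\,r^{-2/n}$ is nondecreasing on $[\rho,1)$. It is smaller than $r^{-2/n}$, and letting $r\to1$ we find $z(\rho)\ge1-\rho^{2/n}=\Theta^{-2}$. This means $\theta(\rho)\le10(10\Theta)^n$, which is the first inequality of the theorem. The second follows from~\eqref{eq:Theta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Again let $B_s(x)=B_1$. Put $R=\sqrt\rho$, and let $t=t_{r_0}$ be the least value of $t_r$ over regular $r\in(\rho,R)$. By Lemma~\ref{lm:CS} and Theorem~\ref{th:upper},
\[
t^2\rho(1-\rho)\le\int_\rho^R2r\,t_r^2\,dr\le L_R^2\le10^{2(d-1)}\rho\,\Theta_d(R)^{2(d-2)} .
\]
Moreover, $(1-\rho)^{-1}\le(1-\rho^{1/(d-2)})^{-1}=\Theta_d(R)^2\le2\Theta^2$. So $t\le(10\sqrt2\,\Theta)^{d-1}$. The forest $\St\cap\overline{B_{r_0}}$ has $t$ leaves, hence at most $t$ branching points and $2t$ edges. Each edge meets $B_\rho$ in at most one segment and $\partial B_\rho$ in at most two points. All three quantities are thus at most $4t\le(30\Theta)^{d-1}$.
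\end{proof}

\section{Open questions}\label{sec:open}

The constant in the base of the exponential remains undetermined. Let $\mathcal L_d(\rho)$ be the supremum of $\H(\St\cap B_\rho)$ over Steiner trees of finite length with no terminals in $B_1$. For fixed $\rho$ the sequence $\mathcal L_d(\rho)^{2/d}/d$ stays between two positive constants. Does it converge?

Our examples need not be full trees, and their intersections with the ball need not be connected. It would be interesting to know whether either restriction changes the order of growth as $\rho\to1$. The same can be asked about the requirement that the center lie on the tree, which Remark~\ref{rm:center} treats only for $\rho\le1/2$.

\end{document}
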